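\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\scalar}[2]{\langle #1 , #2 \rangle}
\newtheorem{Tw}{Theorem}[section]
\newtheorem{Wn}[Tw]{Corollary}
\newtheorem{Uw}[Tw]{Remark}
\newtheorem{lem}[Tw]{Lemma}

\title{Blocks of Newton polyhedra and factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all factorizations of a power series that are forced by its restrictions to the faces of its Newton polyhedron. The compact faces group into blocks, of which loose edges are the one-dimensional case. We factor the series along these blocks and show that the factors become irreducible after a perturbation that changes none of the restrictions. This gives a necessary and sufficient condition for a factorization on an arbitrary face to lift to all such perturbations, and describes the Newton polyhedra of irreducible series. The results hold in every Henselian regular local ring, and the factorization exists in every Henselian local ring.
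\end{abstract}

\section{Introduction}

\textbf{Notation.}
We put $\bN=\{0,1,\dots\}$ and $\Omega=\bR_{>0}^n$, and write $\scalar{\cdot}{\cdot}$ for the scalar product. For $\alpha\in\bZ^n$ let $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ and $|\alpha|=\alpha_1+\dots+\alpha_n$. The relation $a\sim b$ means that $a$ and $b$ differ by a unit factor. A monomial may have a unit as its coefficient.

Throughout, $R$ is a regular local ring of dimension $n\geq2$ with maximal ideal $\fm$, residue field $\bK$ and completion $\widehat R$. We fix a regular system of parameters $x_1,\dots,x_n$ and call its members \emph{variables}. The main example is $\bK[\![x_1,\dots,x_n]\!]$ with $\bK$ any field. This ring is Henselian, and so are the rings of convergent and of algebraic power series.

\medskip
Let us first recall Newton polyhedra and initial forms. By \cite[Proposition~2.1]{CP}, every nonzero $f\in R$ has an expansion
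\begin{equation}\label{exp}
f=\sum_{\alpha\in A}a_\alpha x^\alpha,\qquad A\subset\bN^n\text{ finite},\quad a_\alpha\in R^\times .
\end{equation}
Its \emph{Newton polyhedron} $\Delta=\Delta(f)$ is the convex hull of $A+\bR_{\geq0}^n$. For a nonzero $\xi\in\bR_{\geq0}^n$, the \emph{face} $\Delta^\xi$ is the subset of $\Delta$ on which $\scalar{\xi}{\cdot}$ is minimal. The compact faces are those with $\xi\in\Omega$, and their union is denoted by $\Gamma(f)$. If $B$ is a union of compact faces, we set
$$f|_B=\sum_{\alpha\in A\cap B}\bar a_\alpha X^\alpha\in\bK[X]=\bK[X_1,\dots,X_n].$$
The polynomial $f|_{\Gamma(f)}$ is the \emph{principal part} of $f$. It determines $\Delta(f)$.

To cover noncompact faces too, let $S=\{i:\xi_i>0\}$ and
$$\gr_\xi R=\bigl(R/(x_i:i\in S)\bigr)[X_i:i\in S].$$
For $i\notin S$ let $X_i$ be the class of $x_i$. The \emph{initial form} of $f$ is
\begin{equation}\label{ini}
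\ini_\xi f=\sum_{\alpha\in A\cap\Delta^\xi}\bar a_\alpha X^\alpha\in\gr_\xi R ,
\end{equation}
where the bar now denotes the class modulo $(x_i:i\in S)$. For a power series this is the sum of all terms with exponents in $\Delta^\xi$. None of these objects depends on the choice of \eqref{exp}. A factorization $\ini_\xi f=GH$ \emph{lifts to} $f$ if $f=gh$ for some $g,h\in R$ with $\ini_\xi g=G$ and $\ini_\xi h=H$.

A compact edge is \emph{loose} if it lies in no larger compact face. Gwo\'zdziewicz and Hejmej \cite{GH} proved that for formal power series a coprime factorization on a loose edge lifts, provided that no variable divides $G$. This was extended to complete regular local rings in \cite{Sch,GGS}. To find all cases in which lifting is guaranteed we need a wider notion.

Call two compact edges \emph{equivalent} if they are joined by a chain of compact edges in which any two consecutive ones lie in a common compact face. A \emph{block} is the union of all compact faces containing an edge from a given equivalence class. Distinct blocks meet only at vertices. Each loose edge is a block. The remaining blocks contain faces of dimension at least two and are called \emph{thick}.

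The pictures show three sets $\Gamma(f)$ viewed along the vector $(1,1,1)$.

\begin{center}
\begin{tikzpicture}[x={(-0.39cm,-0.225cm)},y={(0.39cm,-0.225cm)},z={(0cm,0.45cm)},line join=round]
\draw[thick,fill=black!10] (4,0,0)--(0,4,0)--(0,0,4)--cycle;
\draw[thick] (1,1,1)--(4,0,0) (1,1,1)--(0,4,0) (1,1,1)--(0,0,4);
\node[circle,inner sep=1.2pt,fill=black] at (1,1,1) {};
\node at (4,4,0) {Fig.\ 1};
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[x={(-0.52cm,-0.3cm)},y={(0.52cm,-0.3cm)},z={(0cm,0.6cm)},line join=round]
\draw[thick,fill=black!10] (1,1,1)--(3,2,0)--(2,3,0)--cycle;
\draw[thick,fill=black!10] (1,1,1)--(0,3,2)--(0,2,3)--cycle;
\draw[thick,fill=black!10] (1,1,1)--(2,0,3)--(3,0,2)--cycle;
\node[circle,inner sep=1.2pt,fill=black] at (1,1,1) {};
\node at (3.4,3.4,0) {Fig.\ 2};
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[x={(-0.52cm,-0.3cm)},y={(0.52cm,-0.3cm)},z={(0cm,0.6cm)},line join=round]
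\draw[thick,fill=black!10] (1,1,1)--(3,2,0)--(2,3,0)--cycle;
\draw[very thick,blue] (1,1,1)--(0,2,2) (1,1,1)--(2,0,2);
\node[circle,inner sep=1.2pt,fill=black] at (1,1,1) {};
\node at (3.4,3.4,0) {Fig.\ 3};
\end{tikzpicture}
\end{center}

Figure 1 belongs to $xyz+x^4+y^4+z^4$ and has one block. Figure 2 belongs to
\begin{equation}\label{example}
xyz+x^2y^2(x+y)+y^2z^2(y+z)+z^2x^2(z+x)
\end{equation}
and has three blocks but no loose edge. Figure 3 belongs to $xyz+x^2y^2(x+y)+y^2z^2+z^2x^2$ and has one thick block and two loose edges.

For a block $B$ let $m(B)\in\bN^n$ be the coordinatewise minimum of its points. Let $m$ be the coordinatewise minimum of $\Delta(f)$, so that $x^m$ is the largest monomial dividing $f$. We form a list $\Phi_1,\dots,\Phi_r$ of \emph{elementary polynomials} of $f$ as follows.
\begin{itemize}
\item A thick block $B$ contributes the single polynomial $X^{-m(B)}f|_B$.
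\item A loose edge $E$ contributes $P_1^{k_1},\dots,P_s^{k_s}$, where $X^{-m(E)}f|_E\sim P_1^{k_1}\cdots P_s^{k_s}$ with $k_i\geq1$ and $P_i\in\bK[X]$ irreducible and pairwise coprime.
\end{itemize}

Our first result makes no assumption on the Newton polyhedron.

\begin{Tw}\label{t1}
Let $R$ be Henselian and $0\neq f\in R$. Then
$$f=u\,x^m f_1\cdots f_r,$$
where $u$ is a unit and $f_j\in R$ has principal part $\Phi_j$. The factors $f_j$ are unique up to units.
\end{Tw}

We call $f_1,\dots,f_r$ the \emph{elementary factors} of $f$. For example, every series with principal part \eqref{example} is a product of three series with principal parts $z+xy(x+y)$, $x+yz(y+z)$ and $y+zx(z+x)$.

Say that $f'$ is a \emph{perturbation} of $f$ if $\ini_\xi f'=\ini_\xi f$ for every nonzero $\xi\in\bR^n_{\geq0}$. For power series this means that only terms in the interior of $\Delta(f)$ are changed. The second result shows that Theorem~\ref{t1} is optimal for every single $f$.

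\begin{Tw}\label{t2}
Let $R$ be Henselian. Every nonzero $f\in R$ has a perturbation $f'\in R$ whose elementary factors are all irreducible, even in $\widehat R$. If $n\geq3$, then for any given $N$ one can take $f'\equiv f \pmod{\fm^N}$.
\end{Tw}

Together the two theorems settle the lifting problem. In the next statement the face is arbitrary, and $G$, $H$ may have common factors or be divisible by variables.

\begin{Tw}\label{t3}
Let $R$ be Henselian, $0\ne f\in R$, $0\neq\xi\in\bR^n_{\geq0}$ and $\ini_\xi f=GH$. This factorization lifts to every perturbation of $f$ if and only if
\begin{equation}\label{crit}
G\sim X^a\prod_{j\in J}\ini_\xi f_j
\end{equation}
for some $J\subset\{1,\dots,r\}$ and some monomial $X^a$ dividing $X^m$.
\end{Tw}

For a compact face we have $\ini_\xi f_j=\ini_\xi\Phi_j$, so \eqref{crit} can be read from the principal part. If only the polyhedron and the restriction to one face are prescribed, as in \cite{GH}, the answer is the following.

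\begin{Wn}\label{w1}
Let $R$ be Henselian, let $F=\Delta(f)^\xi$ be a compact face of positive dimension and let $B$ be its block. On each block $C\neq B$ the function $\scalar{\xi}{\cdot}$ is minimal at a single vertex $v_C$. Put $M_C=X^{v_C-m(C)}$ and $\Psi=X^{-m(B)}f|_F$. Then $f|_F=X^m\Psi\prod_{C\neq B}M_C$.

A factorization $f|_F=GH$ lifts to every $f'$ with $\Delta(f')=\Delta(f)$ and $f'|_F=f|_F$ if and only if
$$G\sim X^aG_0\prod_{C\in\mathcal C}M_C ,$$
where $X^a$ divides $X^m$, $\mathcal C$ is a set of blocks other than $B$, and
\begin{itemize}
\item $G_0$ is a divisor of $\Psi$ coprime to $\Psi/G_0$, if $F$ is a loose edge;
\item $G_0=1$ or $G_0=\Psi$, otherwise.
\end{itemize}
\end{Wn}

In particular, loose edges are the only compact faces on which a factorization into two non-monomials can have this property.

The \emph{graph} of a Newton polyhedron consists of its vertices and compact edges. A \emph{cut vertex} is a vertex whose removal disconnects the graph. Irreducible factors will be counted with multiplicities.

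\begin{Wn}\label{w2}
Let $R$ be Henselian and let $\Delta$ be a Newton polyhedron with at least two vertices. The least number of irreducible factors of an element with polyhedron $\Delta$ is $|m|$ plus the number of blocks. Hence $\Delta$ is the Newton polyhedron of an irreducible element if and only if it meets every coordinate hyperplane and its graph has no cut vertex.
\end{Wn}

We call $f$ \emph{nondegenerate} if for every compact face $F$ the polynomial $f|_F$ and its partial derivatives have no common zero in $(\overline\bK{}^\times)^n$.

\begin{Wn}\label{w3}
If $R$ is Henselian and $f$ is nondegenerate, then the elementary factors of $f$ are irreducible. If moreover $\bK$ is algebraically closed, the number of irreducible factors of $f$ is the sum of $|m|$, the number of thick blocks and the lattice lengths of the loose edges.
\end{Wn}

Finally, the factorization exists in rings that are neither regular nor Noetherian, such as rings of germs of $C^\infty$ functions. Let $\mathcal O$ be a local ring with residue field $\bK$ and let $x_1,\dots,x_n$ be any elements of its maximal ideal. Let $\Phi\in\bK[X]$ be a nonzero polynomial equal to its own principal part. We say that $f\in\mathcal O$ has \emph{type} $\Phi$ if $f=\sum_{\alpha\in A}a_\alpha x^\alpha$ for a finite set $A\subset\Delta(\Phi)\cap\bN^n$ and elements $a_\alpha\in\mathcal O$ with $\sum_{\alpha\in A\cap\Gamma(\Phi)}\bar a_\alpha X^\alpha=\Phi$.

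\begin{Tw}\label{t4}
Let $\mathcal O$ be any Henselian local ring and let $f\in\mathcal O$ have type $\Phi$. Let $X^m$ be the largest monomial dividing $\Phi$ and let $\Phi_1,\dots,\Phi_r$ be the elementary polynomials of $\Phi$. Then $f=u\,x^mf_1\cdots f_r$, where $u$ is a unit and $f_j\in\mathcal O$ has type $\Phi_j$.
\end{Tw}

\section{Proofs}

We use some standard facts about monomial valuations (see \cite[Section~2]{CP}). The function $\nu_\xi(f)=\min_{\alpha\in\Delta(f)}\scalar{\xi}{\alpha}$ is a valuation on $R$. Its graded ring is $\gr_\xi R$, with $\deg X_i=\xi_i$, and $\ini_\xi f$ is the class of $f$ in degree $\nu_\xi(f)$. Thus
$$\ini_\xi(gh)=\ini_\xi g\cdot\ini_\xi h,\qquad \Delta(gh)=\Delta(g)+\Delta(h),\qquad \Delta(gh)^\xi=\Delta(g)^\xi+\Delta(h)^\xi .$$
The rings $R$ and $\gr_\xi R$ are factorial. Divisors of initial forms are homogeneous, and every nonzero homogeneous element is an initial form. The units of $\gr_\xi R$ are the initial forms of units of $R$.

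We begin with convex geometry. Open and closed sets are understood relative to $\Omega$. For a vertex $v$ and a compact face $F$ of $\Delta=\Delta(f)$ put
$$W_v=\{\xi\in\Omega:\Delta^\xi=\{v\}\},\qquad \sigma_F=\{\xi\in\Omega:F\subset\Delta^\xi\}.$$
These sets are nonempty and convex. The \emph{chambers} $W_v$ are open and pairwise disjoint, and the sets $\sigma_F$ are closed. The complement of the union of the chambers is the closed set
$$T(f)=\{\xi\in\Omega:\ini_\xi f\text{ is not a monomial}\}.$$
It depends only on $\Delta$, and $T(gh)=T(g)\cup T(h)$. As $\Omega$ is connected, $T(f)$ is empty exactly when $\Delta$ has one vertex, that is, when $f\sim x^m$. Otherwise $W_v\neq\sigma_v$ for each $v$, again by connectedness, so each vertex lies on a compact edge.

For a block $B$ let $T_B$ be the union of the sets $\sigma_E$ over the edges $E$ of $B$. Then $B=\bigcup_{\xi\in T_B}\Delta^\xi$.

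\begin{lem}\label{l1}
Assume that $T(f)\neq\emptyset$.
\begin{itemize}
\item[(a)] The sets $T_B$ are the connected components of $T(f)$.
\item[(b)] If $T(f)$ is disconnected, then for some vertex $v$ the set $\Omega\setminus W_v$ is a union of two disjoint closed sets $U_1$, $U_2$, each of which meets $T(f)$.
\item[(c)] The set $T(f)$ is disconnected if and only if the graph of $\Delta$ has a cut vertex.
\item[(d)] If $T(f)$ is connected and $\Delta=\Delta(g)+\Delta(h)$ with $T(g)$, $T(h)$ nonempty, then $\Delta^\xi$ is a maximal compact face for some $\xi\in T(g)\cap T(h)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The set $T(f)$ is the finite union of the closed convex sets $\sigma_E$. Two of them meet exactly when the edges lie in a common compact face.

(b) The space $\Omega\cong\bR^n$ is unicoherent: if it is the union of two closed connected sets, their intersection is connected \cite[\S57]{Kur}. Let $W_1,\dots,W_s$ be the chambers and suppose that every $\Omega\setminus W_i$ is connected. The sets $\Omega\setminus(W_1\cup\dots\cup W_{k-1})$ and $\Omega\setminus W_k$ cover $\Omega$, so induction on $k$ shows that $T(f)$ is connected, contrary to assumption. Hence some $\Omega\setminus W_v$ is a disjoint union of nonempty closed sets $U_1$, $U_2$. If $U_i$ missed $T(f)$, it would be a union of chambers, hence open and closed, which is impossible.

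(c) Take $v$, $U_1$, $U_2$ from (b). The convex sets $\sigma_{v'}$, for vertices $v'\neq v$, have union $\Omega\setminus W_v$. Each lies in $U_1$ or in $U_2$, and the sets belonging to the two ends of a compact edge meet. So $v$ is a cut vertex. Conversely, let $T(f)$ be connected. By (a), any two compact faces of positive dimension are joined by a chain of compact faces in which consecutive ones share an edge. The graph of a polytope stays connected when a vertex is removed, and so the same holds for the graph of $\Delta$.

(d) The nonempty closed sets $T(g)$, $T(h)$ cover $T(f)$, so they have a common point $\eta$. Choose a maximal compact face $\Delta^\xi\supset\Delta^\eta$. Then $\Delta(g)^\xi\supset\Delta(g)^\eta$ and $\Delta(h)^\xi\supset\Delta(h)^\eta$, whence $\xi\in T(g)\cap T(h)$.
\end{proof}

The next lemma converts integral dependence into information on initial forms. It is used for both Theorem~\ref{t1} and Theorem~\ref{t2}.

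\begin{lem}\label{l2}
Let $p\in R$ be prime, $q\in R\setminus pR$ and $v\in\bN^n$. Assume that $x^v/q$ is integral over $R/pR$. Let $\xi\in\Omega$ satisfy $\nu_\xi(q)\geq\scalar{\xi}{v}$. Put $Q=\ini_\xi q$ in case of equality and $Q=0$ otherwise. If $P$ is an irreducible factor of $\ini_\xi p$ and is not a monomial, then the image of $Q/X^v$ in the fraction field of $\bK[X]/(P)$ is nonzero and algebraic over $\bK$.
\end{lem}

\begin{proof}
An equation of integral dependence gives
$$x^{kv}+b_1x^{(k-1)v}q+\dots+b_kq^k=bp\qquad(b,b_i\in R).$$
Each term on the left has value at least $k\scalar{\xi}{v}$. The class of the left side in this degree is $X^{kv}+\bar b_1X^{(k-1)v}Q+\dots+\bar b_kQ^k$. It is either zero or $\ini_\xi(bp)$, so $P$ divides it. Thus the image of $Q/X^v$ is a root of $1+\bar b_1t+\dots+\bar b_kt^k\in\bK[t]$.
\end{proof}

Call $g\in R$ \emph{elementary} if no variable divides it and it has exactly one elementary polynomial. By Lemma~\ref{l1}(a), the last condition says that $T(g)$ is nonempty and connected and that, if $\Gamma(g)$ is a segment, the principal part is a constant times a power of an irreducible polynomial.

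\begin{lem}\label{l3}
If $R$ is Henselian, then every prime element $p$ which is not associated with a variable is elementary.
\end{lem}

\begin{proof}
Clearly $T(p)\ne\emptyset$. Let $D=R/pR$, let $L$ be its fraction field and let $\overline D$ be its integral closure in $L$. A domain which is finite over a Henselian local ring is local, so $\overline D$ is local.

Call a discrete valuation $\nu$ of $L$ \emph{central} if it is nonnegative on $D$ and positive on $\fm D$. An element $\theta\in L$ with $\nu(\theta)\geq0$ for all central $\nu$ lies in $\overline D$. Indeed, if $\theta\notin\overline D$, then $\fm$ and $1/\theta$ lie in a maximal ideal of $D[1/\theta]$. The localization at this ideal is a Noetherian local domain, not a field, so it is dominated by a discrete valuation ring of $L$ \cite[Tag 00PH]{Stacks}. This gives a central $\nu$ with $\nu(\theta)<0$.

A central valuation has a \emph{weight} $\xi=(\nu(x_1),\dots,\nu(x_n))\in\Omega$, and $\nu(q)\geq\nu_\xi(q)$ for $q\in R$. The weight lies in $T(p)$. Otherwise exactly one term in an expansion of $p$ would have the least value, although $p=0$ in $D$.

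Suppose that $T(p)$ is disconnected, and take $v$, $U_1$, $U_2$ from Lemma~\ref{l1}(b). For each exponent $\alpha\neq v$ in an expansion of $p$, the set
$$\{\xi\in\Omega:\scalar{\xi}{\alpha}\leq\scalar{\xi}{v}\}$$
is convex and misses $W_v$. Hence it is contained in $U_1$ or in $U_2$. Sorting the terms accordingly, we write
$$p=a_vx^v+q_1+q_2,\qquad \nu_\xi(q_i)>\scalar{\xi}{v}\ \text{ for }\xi\in\Omega\setminus U_i .$$
The elements $\theta_i=-q_i/(a_vx^v)$ of $L$ satisfy $\theta_1+\theta_2=1$. The weight of a central valuation misses $U_1$ or $U_2$. So one $\theta_i$ has positive value, and then the other has value zero. Therefore $\theta_1,\theta_2\in\overline D$. As $\overline D$ is local, one of them, say $\theta_1$, is a unit, and so $x^v/q_1\in\overline D$. Lemma~\ref{l2} with $\xi\in U_2\cap T(p)$ now gives a contradiction, since $Q=0$.

Next suppose that $\Gamma(p)$ is a segment $E$ and that $p|_E=GH$ with $G$, $H$ coprime and nonconstant. No variable divides $p|_E$. Let $c$ be a primitive lattice vector parallel to $E$. Then $G=X^aG_0(X^c)$ and $H=X^bH_0(X^c)$, where $a,b\in\bN^n$ and $G_0,H_0\in\bK[t]$ are coprime with nonzero constant terms. All weights are orthogonal to $c$, so $x^c\in\overline D$. The residue of $x^c$ is not a root of both $G_0$ and $H_0$; say it is not a root of $G_0$. Lift $G$ term by term to $q\in R$. Then $q/x^a$ is a unit of $\overline D$, so $x^a/q\in\overline D$. This contradicts Lemma~\ref{l2}, applied with $\xi\in T(p)$, $Q=G$ and an irreducible factor $P$ of $G$.
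\end{proof}

We say that nonzero $g_1,\dots,g_r\in R$ are \emph{separated} if for all $i\neq j$ and $\eta\in\Omega$ every common divisor of $\ini_\eta g_i$ and $\ini_\eta g_j$ is a monomial. In the next lemma $R$ need not be Henselian.

\begin{lem}\label{l4}
Let $g_1,\dots,g_r$ be separated and let $g_j'$ have the same principal part as $g_j$. If $g_1\cdots g_r\sim g_1'\cdots g_r'$, then $g_j\sim g_j'$ for all $j$.
\end{lem}

\begin{proof}
Each variable has the same multiplicity in $g_j$ and $g_j'$, because their polyhedra agree. For any other prime $p$ choose $\eta\in T(p)$. The polynomial $\ini_\eta p$ divides $\ini_\eta g_j=\ini_\eta g_j'$ for at most one $j$. So $p$ divides $g_jg_j'$ for at most one $j$, and its multiplicities in $g_j$ and $g_j'$ must agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Write $f\sim x^mp_1\cdots p_s$ with primes $p_i$ not associated with variables. The sets $T(p_i)$ cover $T(f)$, and by Lemmas~\ref{l3} and~\ref{l1}(a) each lies in exactly one $T_B$. Let $f_B$ be the product of the $p_i$ with $T(p_i)\subset T_B$. Then $T(f_B)=T_B$, and $f=f_Bh$ with $T(h)\cap T_B=\emptyset$.

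Being connected, $T_B$ lies in one chamber of $h$. So there is a monomial $\lambda X^v$ such that $\ini_\xi f=\lambda X^v\ini_\xi f_B$ for all $\xi\in T_B$. The faces defined by these $\xi$ cover $B$ and $\Gamma(f_B)$ respectively. Thus $B=v+\Gamma(f_B)$, and $v=m(B)$ since no variable divides $f_B$. We obtain
\begin{equation}\label{blocks}
f\sim x^m\prod_Bf_B,\qquad T(f_B)=T_B,\qquad f_B|_{\Gamma(f_B)}\sim X^{-m(B)}f|_B .
\end{equation}
For a thick block $B$ we keep $f_B$ as one factor.

Let $E$ be a loose edge and $p$ a prime factor of $f_E$. For $\xi\in T(p)$ the face $\Delta(p)^\xi$ is a Minkowski summand of $E$. So every block of $\Delta(p)$ is a segment parallel to $E$. By Lemma~\ref{l3} there is only one, and the principal part of $p$ is associated with a power of an irreducible polynomial. Fix $\xi\in T_E$. The principal part of any product of such primes is its initial form with respect to $\xi$, and is therefore multiplicative. Grouping the primes according to their irreducible polynomials, we split $f_E$ into factors whose principal parts are, up to constants, the elementary polynomials of $E$.

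After multiplication by units we get the required $f_1,\dots,f_r$. By construction they are elementary and separated. Uniqueness follows from Lemma~\ref{l4}.
\end{proof}

We turn to Theorem~\ref{t2}. In the next three lemmas $R$ is complete, $f$ is a fixed elementary element, $\Delta=\Delta(f)$ and $w=x_1\cdots x_n$.

A \emph{test} is a pair $(\xi,P)$ of the following kind. The vector $\xi\in\bN^n$ is primitive and has one or two nonzero entries. The element $P$, taken up to a unit, is a prime factor of $\ini_\xi f$ in $\gr_\xi R$ not associated with any of $X_1,\dots,X_n$. If $\xi$ has two nonzero entries, we also require $P$ to have positive degree.

In the last case $P$, and hence $\ini_\xi f$, has at least two terms as a polynomial in the two indeterminates of $\gr_\xi R$. So $\xi$ is normal to a compact edge of the projection of $\Delta$ to the corresponding coordinate plane. It follows that there are finitely many tests.

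\begin{lem}\label{l5}
There is a finite sum $\varepsilon$ of monomials $x^\alpha$ with $\alpha\in\Delta+\Omega$ such that, for all large $k$, the element
$$f^{(k)}=f+\varepsilon+w^k$$
is a perturbation of $f$ with the following property: if $f^{(k)}=gh$ and $(\xi,P)$ is a test, then $P$ does not divide both $\ini_\xi g$ and $\ini_\xi h$. If $n\geq3$, one can take $\varepsilon\in\fm^N$ for any given $N$.
\end{lem}

\begin{proof}
Adding monomials with exponents in $\Delta+\Omega$ changes no initial form, and $w^k$ is such a monomial for large $k$.

For a test $(\xi,P)$ put $d=\nu_\xi(f)$, choose $\pi\in R$ with $\ini_\xi\pi=P$, and consider the ideal
$$I_{\xi,P}=\pi R+\{q\in R:\nu_\xi(q)\geq d+2\}.$$
Suppose that a perturbation equals $gh$ and that $P$ divides $\ini_\xi g$ and $\ini_\xi h$. Modulo $\pi$, the elements $g$ and $h$ are congruent to elements of values at least $\nu_\xi(g)+1$ and $\nu_\xi(h)+1$. Hence $gh\in I_{\xi,P}$. So it suffices to keep $f^{(k)}$ outside all these ideals.

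There is a lattice point $\alpha\in\Delta+\Omega$ with $\scalar{\xi}{\alpha}=d+1$. If $\xi$ has one nonzero entry, add $(1,\dots,1)$ to a vertex of $\Delta^\xi$. Otherwise let the nonzero entries be $\xi_1$, $\xi_2$. The projection of $\Delta^\xi$ to the first two coordinates is a segment with distinct lattice ends. Its translate by $(1,1)/(\xi_1+\xi_2)$ lies on the line $\xi_1y_1+\xi_2y_2=d+1$. As $\xi$ is primitive, this line contains lattice points, spaced by $(\xi_2,-\xi_1)$. So the translate contains a lattice point $(\alpha_1,\alpha_2)$, and we take the other entries of $\alpha$ large.

We have $x^\alpha\notin I_{\xi,P}$, since otherwise $P$ would divide $X^\alpha$. If $n\geq3$, then $\xi$ has a zero entry, and $|\alpha|$ can be made arbitrarily large.

Start from $f$ and go through the tests one at a time. Whenever the element obtained so far lies in the ideal of the current test, add the corresponding $x^\alpha$. By Krull's intersection theorem, the complement of an ideal is open in the $\fm$-adic topology. So for $n\geq3$ we can take $|\alpha|\geq N$ so large that the ideals of the earlier tests are still avoided.

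For $n=2$ there is only one test. Indeed, $\ini_\xi f$ is then a monomial if $\xi$ has one nonzero entry, while $\Gamma(f)$ is a single segment and the principal part has a single prime factor.

In both cases we reach an element $f+\varepsilon$ outside all the ideals. By openness the same holds for $f^{(k)}$ when $k$ is large.
\end{proof}

\begin{lem}\label{l6}
Let $p$ be a prime factor of a perturbation of $f$, and let $h\in R$ be nonzero. Assume that the ideal $(p,h)$ contains a power of $w$ and that there is no test $(\xi,P)$ with $P$ dividing both $\ini_\xi p$ and $\ini_\xi h$. Then $h\notin pR$, and $x^v/h$ is integral over $R/pR$ for every vertex $v$ of $\Delta(h)$.
\end{lem}

\begin{proof}
No variable divides a perturbation of $f$. So $p\nmid w$, and hence $p\nmid h$. Since $R$ is complete, the normalization $\overline D$ of $R/pR$ is finite over $R$ and is a complete local domain of dimension $n-1$. It is enough to prove that $\nu(h)\leq\nu(x^v)$ for the valuation $\nu$ of every height one prime $\mathfrak P$ of $\overline D$.

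Let $\mathfrak q$ be the preimage of $\mathfrak P$ in $R$. Complete local rings are catenary, so $\dim R/\mathfrak q=\dim\overline D/\mathfrak P=n-2$ and $\mathfrak q$ has height two. Put $\xi=(\nu(x_1),\dots,\nu(x_n))\in\bN^n$. The set $S=\{i:\xi_i>0\}=\{i:x_i\in\mathfrak q\}$ has at most two elements. If it is empty, then $w\notin\mathfrak q$. As $p\in\mathfrak q$, this gives $h\notin\mathfrak q$, that is, $\nu(h)=0$.

Let $S\neq\emptyset$. Since $\nu\geq\nu_\xi$ on $R$, there is a graded homomorphism from $\gr_\xi R$ to the graded ring of $\nu$, which is a domain. Its kernel $\mathfrak k$ is a homogeneous prime ideal, and
$$\ini_\xi q\in\mathfrak k\iff\nu(q)>\nu_\xi(q).$$
Thus $\mathfrak k$ contains $\ini_\xi p$ but none of $X_1,\dots,X_n$. Its part of degree zero is $\mathfrak k_0=\mathfrak q/(x_i:i\in S)$, of height $2-|S|$. Hence $\mathfrak k$ is strictly contained in the prime ideal $\mathfrak k_0+(X_i:i\in S)$, which has height two.

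So $\mathfrak k$ has height one and is generated by a prime element $P$. This element divides $\ini_\xi p$, hence $\ini_\xi f$. If $|S|=2$, then $\mathfrak k_0=0$ and $P$ has positive degree. After rescaling $\xi$ to a primitive vector, $(\xi,P)$ is therefore a test. By assumption $\ini_\xi h\notin\mathfrak k$. For the original $\xi$ this means that $\nu(h)=\nu_\xi(h)\leq\scalar{\xi}{v}=\nu(x^v)$.
\end{proof}

The two factors of one element $f^{(k)}$ have no evident reason to generate an ideal containing a power of $w$. We get around this by taking $p$ and $h$ from two different members of the sequence.

\begin{lem}\label{l7}
The elements $f^{(k)}$ of Lemma~\ref{l5} are irreducible for all large $k$.
\end{lem}

\begin{proof}
Suppose that $f^{(k)}=p_kh_k$ for infinitely many $k$, with $p_k$ prime and $h_k$ not a unit. Each vertex of $\Delta(h_k)$ is a point of $\bN^n$ bounded coordinatewise by a point of $\Gamma(f)$. So there are finitely many possibilities for $\Delta(h_k)$. There are also finitely many possibilities for the set of tests $(\xi,P)$ with $P\mid\ini_\xi h_k$. Choose large $k<l$ for which both data agree, and put
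$$p=p_k,\qquad h=h_l .$$
Then $\Delta(p)+\Delta(h)=\Delta$. By Lemma~\ref{l5} applied to $p_kh_k$, there is no test with $P$ dividing both $\ini_\xi p$ and $\ini_\xi h$. Moreover
$$w^k(1-w^{l-k})=f^{(k)}-f^{(l)}\in(p,h).$$
By Lemma~\ref{l6}, $x^v/h$ is integral over $R/pR$ for every vertex $v$ of $\Delta(h)$.

Neither $p$ nor $h$ is a unit or divisible by a variable, so $T(p)$ and $T(h)$ are nonempty. Lemma~\ref{l1}(d) gives $\xi\in T(p)\cap T(h)$ such that $\Delta^\xi$ is a maximal compact face. Put $H=\ini_\xi h$. Let $P$ be any irreducible factor of $\ini_\xi p$ which is not a monomial, and let $v\neq v'$ be any two vertices of $\Delta(h)^\xi$.

By Lemma~\ref{l2}, both $H/X^v$ and $H/X^{v'}$ are nonzero and algebraic over $\bK$ modulo $P$. In particular $P\nmid H$. Also $X^{v-v'}$ is algebraic over $\bK$ modulo $P$, so in the ring of Laurent polynomials $P$ divides a nonzero polynomial in $X^{v-v'}$. The exponents of $P$ thus lie on a line parallel to $v-v'$. As this holds for all choices of $P$, $v$, $v'$, the faces $\Delta(p)^\xi$ and $\Delta(h)^\xi$ are parallel segments.

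Consequently $\Delta^\xi$ is a loose edge. Since $f$ is elementary, $\ini_\xi f$ is associated with a power of $P$. But $H$ is a nonconstant divisor of $\ini_\xi f^{(l)}=\ini_\xi f$, so $P\mid H$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The elementary factors $f_j$ of $f$ remain elementary in $\widehat R$, since their principal parts do not change. Apply Lemmas~\ref{l5} and~\ref{l7} to each of them in $\widehat R$. We get elements $f_j'$ irreducible in $\widehat R$, obtained from $f_j$ by adding finitely many $x^\alpha$ with $\alpha\in\Delta(f_j)+\Omega$. So $f_j'$ lies in $R$ and is a perturbation of $f_j$ there. For $n\geq3$ we may assume that $f_j'\equiv f_j\pmod{\fm^N}$. Put $f'=u\,x^mf_1'\cdots f_r'$.
\end{proof}

\begin{Uw}
Theorem~\ref{t1} fails without the Henselian hypothesis: the polynomial $y^2-x^2-x^3$ is irreducible in $\bC[x,y]_{(x,y)}$. The last assertion of Theorem~\ref{t2} fails for $n=2$: the elementary series $(y-x)^2-x^4\in\bC[\![x,y]\!]$ stays reducible when terms of order at least five are added, as one sees in the coordinates $x$, $y-x$.
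\end{Uw}

\begin{proof}[Proof of Theorem \ref{t3}]
Suppose that the factorization lifts to the perturbation $f'$ just constructed, say $f'=gh$. By unique factorization, $g\sim x^a\prod_{j\in J}f_j'$ with $x^a\mid x^m$. Since $\ini_\xi f_j'=\ini_\xi f_j$, we get \eqref{crit}.

Conversely, assume \eqref{crit} and let $f'$ be any perturbation. By Theorem~\ref{t1}, $f'\sim x^mf_1'\cdots f_r'$, where $f_j'$ has principal part $\Phi_j$. We claim that $\ini_\xi f_j'\sim\ini_\xi f_j$.

Let $R'$ be the localization of $\gr_\xi R$ at $(X_1,\dots,X_n)$. It is a regular local ring with variables $X_1,\dots,X_n$ and residue field $\bK$, and \eqref{ini} is an expansion in $R'$. Hence
$$\ini_\eta(\ini_\xi q)=\ini_{\xi+t\eta}q$$
for nonzero $q\in R$, $\eta\in\Omega$ and small $t>0$. Here $\xi+t\eta\in\Omega$. So the elements $\ini_\xi f_j$ are separated in $R'$ and have the same principal parts as the $\ini_\xi f_j'$. The two products are associated, because $\ini_\xi f'=\ini_\xi f$. By Lemma~\ref{l4} we have $b\ini_\xi f_j=b'\ini_\xi f_j'$ for some $b,b'\in\gr_\xi R$ outside $(X_1,\dots,X_n)$. The parts of degree zero of $b$ and $b'$ are units, and comparison of the lowest degrees proves the claim.

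Thus a unit multiple $g$ of $x^a\prod_{j\in J}f_j'$ has initial form $G$. Then $h=f'/g\in R$ has initial form $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{w1}]
For $C\neq B$ we have $\xi\notin T_C$. By \eqref{blocks} the vertex $v_C$ is unique, $\ini_\xi f_C\sim M_C$ and $\ini_\xi f_B\sim\Psi$. This gives the formula for $f|_F$. The same relations hold for every $f'$ in the statement, so the condition is sufficient by Theorem~\ref{t1}.

For necessity, consider a loose edge $C\neq B$. The segment $C-m(C)$ has ends $\ell\beta$ and $\ell\gamma$, where $\ell\geq1$ is an integer, $\beta,\gamma\in\bN^n$ have disjoint supports and $\beta-\gamma$ is primitive. The binomial $X^\beta-X^\gamma$ is irreducible. Replace $f_C$ in \eqref{blocks} by $(x^\beta-x^\gamma)^\ell$, which has the same Newton polyhedron, and do this for every such $C$. After multiplication by a unit, the product has polyhedron $\Delta(f)$ and restriction $f|_F$ to $F$. It has exactly one elementary factor for each block $C\neq B$. Theorem~\ref{t3} applied to this element gives the condition.
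\end{proof}

\begin{proof}[Proof of Corollary \ref{w2}]
The lower bound follows from \eqref{blocks}. To attain it, make the above replacement for all loose edges and apply Theorem~\ref{t2}. The last assertion follows from Lemma~\ref{l1}(a) and~(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{w3}]
By nondegeneracy the elementary polynomials coming from loose edges are irreducible, and so are the corresponding factors. Suppose that $f_B=gh$ for a thick block $B$ and nonunits $g$, $h$. By Lemma~\ref{l1}(d) there is $\xi\in T(g)\cap T(h)$ with $\dim\Delta(f_B)^\xi\geq2$. Put $H=\ini_\xi h$. Let $P$ be any irreducible factor of $\ini_\xi g$ over $\overline\bK$ which is not a monomial, and let $L$ be the fraction field of $\overline\bK[X]/(P)$.

Let $\nu$ be a discrete valuation of $L$, trivial on $\overline\bK$, with uniformizer $\pi$, and put $\eta_i=\nu(X_i)$. Suppose that $\nu(H)$ exceeds the minimum of $\scalar{\eta}{\cdot}$ on $\Delta(h)^\xi$. Then for small $t>0$ the nonzero residues of the $X_i/\pi^{\eta_i}$ form a common zero of $\ini_{\xi+t\eta}g$ and $\ini_{\xi+t\eta}h$. By the Nullstellensatz these polynomials have a common zero in $(\overline\bK{}^\times)^n$. Their product divides $\ini_{\xi+t\eta}f$, which contradicts nondegeneracy.

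Hence $H\neq0$ in $L$, and for each vertex $v$ of $\Delta(h)^\xi$ the function $X^v/H$ has no pole on a normal projective model of $L$. It is therefore constant, and so is $X^{v-v'}$ for any two such vertices. As in Lemma~\ref{l7} it follows that $\Delta(f_B)^\xi$ is a segment, a contradiction.

For the count, note that when $\bK$ is algebraically closed, a loose edge of lattice length $\ell$ contributes $\ell$ distinct irreducible binomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Take a polynomial ring $Z$ over $\bZ$ in finitely many indeterminates and a homomorphism $Z\to\mathcal O$. We choose it to send indeterminates $Y_\alpha$ to the $a_\alpha$, and further indeterminates to lifts of the coefficients of $\Phi_1,\dots,\Phi_r$. Let $\mathfrak p$ be the preimage of the maximal ideal. The ring $Z_{\mathfrak p}$ is regular, with regular parameters $z_1,\dots,z_s$ and residue field $\bK_0\subset\bK$.

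Let $R$ be the henselization of $Z[X]_{(\mathfrak p,X)}$. It is regular with variables $X_1,\dots,X_n,z_1,\dots,z_s$. As $\mathcal O$ is Henselian, our map extends to a local homomorphism $\varphi\colon R\to\mathcal O$ with $\varphi(X_i)=x_i$.

The element $\tilde f=\sum Y_\alpha X^\alpha$ maps to $f$. Each $Y_\alpha$ is a unit or lies in $(z_1,\dots,z_s)$, and those at the vertices of $\Delta(\Phi)$ are units. So $\tilde f$ has polyhedron $\Delta(\Phi)\times\bR_{\geq0}^s$ and principal part $\Phi$. Its elementary polynomials are again $\Phi_1,\dots,\Phi_r$, since these lie in $\bK_0[X]$ and coprimality is not affected by field extension.

Theorem~\ref{t1} gives $\tilde f\sim X^m\tilde f_1\cdots\tilde f_r$, where $\tilde f_j$ has principal part $\Phi_j$, hence polyhedron $\Delta(\Phi_j)\times\bR^s_{\geq0}$. Collecting the terms of an expansion of $\tilde f_j$ by their exponents in $X$, we see that $\varphi(\tilde f_j)$ has type $\Phi_j$.
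\end{proof}

\section{Relation with known results}

Loose edges appear in the work of Lipkovski \cite{Lip}. The closest earlier result is the following. It was proved for $\bK[\![x_1,\dots,x_n]\!]$ in \cite{GH} and in general in \cite{Sch,GGS}.

\begin{Tw}\label{old}
Let $R$ be a regular local ring and $E$ a loose edge of $\Delta(f)$. Suppose that $f|_E=GH$ with $G$, $H$ coprime and that no variable divides $G$. Then this factorization lifts to $f$ in $\widehat R$.
\end{Tw}

This is the sufficiency in Corollary~\ref{w1} for a loose edge, with $a=0$ and $\mathcal C=\emptyset$. The corollary also shows that the factors exist already in the henselization of $R$.

It explains, too, the example $f=(x_3^2+x_1x_2)(x_3+x_1x_2)$, given in \cite[Remark~2.6]{GH} to show that some condition on $G$ is needed. On one loose edge the restriction is $X_1X_2(X_3+X_1X_2)$. There is one other block $C$, with $M_C=X_1X_2$, and this monomial cannot be shared between $G$ and $H$.

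The papers \cite{GH,Sch,GGS} contain a variant for polynomials monic in one variable, which extends a theorem of Rond and Schober \cite{RS}. They also deduce from Theorem~\ref{old} the following criterion, obtained earlier by Garc\'{\i}a Barroso and Gonz\'alez P\'erez \cite{GBGP} for complex analytic germs all of whose compact edges are loose.

\begin{Tw}
Suppose that $f$ is irreducible in $\widehat R$ and that $\Delta(f)$ has a loose edge $E$. Then $\Gamma(f)=E$, and $f|_E$ is a constant times a power of an irreducible polynomial.
\end{Tw}

Lemma~\ref{l3} extends this to all Newton polyhedra, and Theorem~\ref{t2} provides the converse: an element of $\widehat R$ not divisible by a variable has an irreducible perturbation if and only if it is elementary. For $n=2$, Corollary~\ref{w3} is the classical count of the branches of a nondegenerate plane curve.

\medskip
Several ideas in the proofs have known counterparts. The set $T(f)$ is the positive local tropicalization of a hypersurface, studied by Popescu-Pampu and Stepanov \cite{PS}. Its connectedness in Lemma~\ref{l3} is an instance of Zariski's connectedness principle, and a local analogue of the connectedness of tropicalizations of irreducible varieties \cite{EKL,CaP}. Lemma~\ref{l5} adapts the Sch\"onemann--Eisenstein argument. Lemmas~\ref{l2} and~\ref{l6} together play the role of the negativity lemma of birational geometry. The use of initial forms in the proof of Corollary~\ref{w3} goes back to Bernstein \cite{Ber}.

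\end{document}
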